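\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\poly}{|\mathcal{I}|^{O(1)}}

\title{Elementary Proofs of the Approximation Guarantees for\\ the Inventory Staggering Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inventory staggering problem asks how to offset periodic replenishment schedules so that their combined peak inventory is small. \citet{AS25} gave approximation schemes for four classes of instances: those with short cycles, with few distinct time intervals, with nested intervals, and with pairwise coprime intervals. Their proofs use randomized LP rounding, integer programming in fixed dimension, an approximation scheme for scheduling on related machines, and prime-counting estimates.

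We derive all four schemes without any of these tools, from three short lemmas that rest on convexity, the pigeonhole principle, and B\'ezout's identity. The algorithms are deterministic and meet the original running time bounds. For coprime instances, a tower of exponentials is replaced by $2^{\tilde O(1/\eps^3)}$. One of the lemmas also gives a short proof of Alon and Segev's lower bound on groupwise synchronization, for groups of up to $n/\ln^5 n$ items in place of $O(\sqrt n/\log n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give simpler proofs of the main results of \citet{AS25} on inventory staggering. In this problem, several items share a warehouse, each is reordered periodically, and the planner controls only the offsets of the orders. The difficulty is that the joint schedule may repeat only after an exponentially long time, so that it is unclear even how to evaluate a given solution.

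Alon and Segev state six main results. Four approximation schemes form their central contribution, and two impossibility theorems accompany them. We prove all six at full strength, keeping their numbering. The proofs of the four schemes invoke no outside result. References to numbered statements in their paper are to its arXiv version.

\subsection{Model formulation}

\paragraph{Items and shifts.} An instance $\mathcal I$, of binary length $|\mathcal I|$, has $n$ items. Item $i$ has a time interval $T_i$ and an ordering quantity $H_i$, both positive integers. Under a shift $\tau_i$, which matters only modulo $T_i$, the item is ordered at the times $\tau_i+T_i\bbZ$. Its inventory at time $t$ is
\[ I_i(\tau_i,t)=H_i\cdot f\left(\frac{t-\tau_i}{T_i}\right),\qquad\text{where } f(x)=1-x+\lfloor x\rfloor . \]
For a set $S$ of items, let $\Lambda(S)$ be the least common multiple of their intervals. We write $\Lambda=\Lambda([n])$ for the cycle length, $H_\Sigma=\sum_i H_i$ for the total quantity, and $T_{(1)}<\dots<T_{(K)}$ for the distinct intervals.

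\paragraph{Objective.} Let $I_\Sigma(\tau,t)=\sum_i I_i(\tau_i,t)$ and $I_{\max}(\tau)=\max_{t\in\bbR}I_\Sigma(\tau,t)$. Inventory falls between orders, so the peak occurs at an ordering time, which is an integer when $\tau\in\bbZ^n$. The goal is to minimize $I_{\max}(\tau)$ over $\tau\in\bbZ^n$ in the \emph{discrete} setting, and over $\tau\in\bbR^n$ in the \emph{continuous} one. The optima are $\opt^{\disc}$ and $\opt^{\cont}$. We omit the superscript in statements valid for both, and write $\opt(S)$ for the optimum of the instance restricted to $S$.

\subsection{Known results and main contributions}

For each result, we describe the earlier proof and what replaces it. The algorithms of Theorems~\ref{thm:lambda}--\ref{thm:coprime} are deterministic, and apply in both settings for every $\eps\in(0,1)$. As in \citet{AS25}, $\tilde O(x)$ hides factors polylogarithmic in $x$.

\paragraph{Main result 1: Sampling does not find the peak.} Alon and Segev proved the following bound with $\eps^2n/6$ in the exponent. We repeat their argument for completeness, and claim no simplification of it.

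\begin{theorem}\label{thm:sample}
For every $\eps>0$ and $n$, some discrete $n$-item instance has an optimal shift vector $\tau^*$ such that, for independent uniform $X_1,\dots,X_M\in\{0,\dots,\Lambda-1\}$,
\[ \Pr\Big[\max_m I_\Sigma(\tau^*,X_m)\ge(\tfrac12+\eps)\,I_{\max}(\tau^*)\Big]\le Me^{-\eps^2n/2}. \]
\end{theorem}

\paragraph{Main result 2: Groupwise synchronization fails.} Alon and Segev proved the next theorem for sets of $O(\sqrt n/\log n)$ items, using sparse designs and a lemma on systems of congruences. We use a union bound and a two-set observation, the \emph{splitting lemma} (Lemma~\ref{lem:split}).

\begin{theorem}\label{thm:group}
For every $\eps>0$ and all large enough $n$, there is an $n$-item instance with $\opt^{\disc}\le(\frac12+\eps)H_\Sigma$ in which $\opt^{\disc}(S)\ge(1-\eps)\sum_{i\in S}H_i$ for every set $S$ of at most $n/\ln^5n$ items.
\end{theorem}

\paragraph{Main result 3: Short cycles.} \citet{HR19,HR20} gave approximation schemes for constant $\Lambda$. Alon and Segev reached time $\Lambda^{\tilde O(1/\eps^3)}\poly$ by guessing the optimum and the shifts of heavy items, solving a linear program, and rounding it at random. We keep only the guess for the heavy items. The other items are moved one at a time for as long as a potential drops, and the \emph{local search lemma} (Lemma~\ref{lem:local}) shows that this suffices.

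\begin{theorem}\label{thm:lambda}
A $(1+\eps)$-approximate shift vector can be computed in time $(2\Lambda)^{\tilde O(1/\eps^2)}\poly$.
\end{theorem}

The factor $2$ matters only for $\Lambda=1$, where the discrete problem is trivial.

\paragraph{Main result 4: Few distinct intervals.} For $K=2$, constant-factor guarantees are due to \citet{TOT98} and \citet{HST05}. Alon and Segev handled general $K$ with a second algorithm. It builds ``mimicking partitions'' with the scheduling scheme of \citet{JKV20}, and compares them with an exact peak oracle based on integer programming in fixed dimension. We need neither a second algorithm nor an oracle. The \emph{net lemma} (Lemma~\ref{lem:net}) finds $(3K/\eps)^K$ time points that represent the whole cycle, and the same local search runs on these points.

\begin{theorem}\label{thm:K}
A $(1+\eps)$-approximate shift vector can be computed in time $2^{\tilde O(K/\eps^2)}\poly$.
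\end{theorem}

\paragraph{Main result 5: Nested intervals.} An instance is nested if each $T_{(k)}$ divides $T_{(k+1)}$. Improving on the ratio $15/8$ of \citet{TOT98}, Alon and Segev set some items aside to create well-separated scales, and proved a near-additivity theorem for the rest. With the splitting lemma, it is enough to cut the list of intervals into consecutive blocks.

\begin{theorem}\label{thm:nested}
For nested instances, a $(1+\eps)$-approximate shift vector can be computed in time $2^{\tilde O(1/\eps^3)}\poly$.
\end{theorem}

\paragraph{Main result 6: Pairwise coprime intervals.} Here $T_{(1)},\dots,T_{(K)}$ are pairwise coprime, and several items may share an interval. Improving on the ratio $1.4$ of \citet{HST05}, Alon and Segev looked for a gap in a tower-like sequence of scales. Their running time is a tower of height $O(1/\eps)$. The splitting lemma needs no gap, and the proof becomes one paragraph.

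\begin{theorem}\label{thm:coprime}
For pairwise coprime instances, a $(1+\eps)$-approximate shift vector can be computed in time $2^{\tilde O(1/\eps^3)}\poly$.
\end{theorem}

\paragraph{Origins of the ideas.} From \citet{AS25} we take the coarse grid of shifts, the enumeration over heavy items, the reduction from continuous to discrete, the use of random shifts, and the plan of reducing Theorems~\ref{thm:nested} and~\ref{thm:coprime} to Theorem~\ref{thm:K}. The splitting lemma extends the argument of their Lemma~5.3, and also does the work of their Lemmas~2.7 and~6.2. Exact additivity for coprime periods appears in a related discrete model in \citet[Sec.~10]{Wu26}.

Exponential potentials are standard in min-max optimization \citep{GK94,PST95,Young95}, and summing single deviations toward an optimum is the smoothness argument of \citet{Rough15}. The net lemma is in the spirit of the inductive proofs of Kronecker's theorem \citep[Ch.~23]{HW}, and it rescales an error vector as in \citet{FT87}. Averaging over cut positions is the shifting technique of \citet{HM85}. The union bound in Theorem~\ref{thm:group} is the usual one for unique-neighbor expansion \citep{SS96}.

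\section{Impossibility Results}

Section~\ref{sec:aux} collects facts used throughout the paper, including the splitting lemma. Sections~\ref{sec:sample} and~\ref{sec:group} prove Theorems~\ref{thm:sample} and~\ref{thm:group}, and are not needed for the approximation schemes.

\subsection{Auxiliary claims}\label{sec:aux}

\paragraph{Two basic inequalities.} The time average of $I_i$ is $H_i/2$, which gives the classical bound
\begin{equation}\label{eq:avg}
\opt\ge H_\Sigma/2 .
\end{equation}
Next, $f$ has period $1$ and $f(x)+x$ is nondecreasing. Hence, for $\delta\ge0$,
\begin{equation}\label{eq:delay}
s-\sigma_i\equiv t-\tau_i+\delta \pmod{T_i}\quad\Longrightarrow\quad I_i(\tau_i,t)\le I_i(\sigma_i,s)+\delta H_i/T_i .
\end{equation}
In particular, waiting for $\delta$ time units lowers the inventory of item $i$ by at most $\delta H_i/T_i$. Delaying its orders by $\delta$ raises its inventory at any given time by at most the same amount.

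\paragraph{Splitting an instance.} For an ordered partition $(S_1,\dots,S_M)$ of a set of items, define
\[ g_m=\gcd\big(\Lambda(S_1\cup\dots\cup S_{m-1}),\,\Lambda(S_m)\big),\qquad \loss=\sum_{m=2}^M\ \sum_{i\in S_m}\frac{g_m}{T_i}\,H_i . \]

\begin{lemma}[Splitting]\label{lem:split}
$\opt(S_1\cup\dots\cup S_M)\ge\sum_m\opt(S_m)-\loss$.
\end{lemma}
\begin{proof}
By induction it suffices to treat two parts, $A=S_1\cup\dots\cup S_{M-1}$ and $B=S_M$. Let $g=g_M$. Fix any feasible shifts, and let $t_A$ and $t_B$ be times at which the inventories of $A$ and of $B$ peak. Choose $\delta\in[0,g)$ with $t_B+\delta-t_A\in g\bbZ$. By B\'ezout's identity, there are integers $x,y$ with
\[ t_A+x\Lambda(A)=t_B+\delta+y\Lambda(B). \]
At this time, $A$ is at its peak and $B$ is $\delta$ time units past its peak. By \eqref{eq:delay}, their total inventory is at least $\opt(A)+\opt(B)-g\sum_{i\in B}H_i/T_i$.
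\end{proof}

\subsection{Estimating the peak by sampling}\label{sec:sample}

\paragraph{Random residues.} The inequality of \citet{Hoef63} states that a sum of $n$ independent $[0,1]$-valued variables exceeds its mean by $\gamma n$ or more with probability at most $e^{-2\gamma^2n}$. Suppose that $H_i=1$ and $T_i\ge1/\eps$ for all $i$, and that the integer residues $(t-\tau_i)\bmod T_i$ are independent and uniform. Each $I_i$ then has mean $\frac12(1+1/T_i)\le\frac12(1+\eps)$, so
\begin{equation}\label{eq:hoef}
\Pr\big[I_\Sigma(\tau,t)\ge(\tfrac12+\eps)n\big]\le e^{-\eps^2n/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $H_i=1$, and let the $T_i$ be distinct primes above $1/\eps$. By the Chinese Remainder Theorem, every integer shift vector has peak $n$, and is therefore optimal. By the same theorem, a uniform $t\in\{0,\dots,\Lambda-1\}$ has independent uniform residues. Apply \eqref{eq:hoef} to each of the $M$ samples.
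\end{proof}

\subsection{Groupwise synchronization: Proof of Theorem~\ref{thm:group}}\label{sec:group}

\paragraph{Construction.} By Chebyshev's theorem there are $\Omega(n/\ln n)$ primes up to $n$. For large $n$, we may thus fix $P=\lfloor n/\ln^2n\rfloor$ primes in $[1/\eps,n]$. Each item draws four of them, independently and uniformly. Its interval is their product, and its quantity is $1$.

Call a nonempty set of items \emph{bad} if no prime occurs exactly once among its draws. A bad set of $\ell$ items uses at most $2\ell$ primes. Since $\binom ab\le(ea/b)^b$, the probability that some set of at most $n/\ln^5n$ items is bad is at most
\[ \sum_{1\le \ell\le n/\ln^5n}\binom n\ell\binom P{2\ell}\left(\frac{2\ell}P\right)^{4\ell}\le\sum_{1\le \ell\le n/\ln^5n}\left(\frac{4e^3n\ell}{P^2}\right)^{\ell}=O\left(\frac1{\ln n}\right). \]
Fix an outcome in which no such set is bad.

\paragraph{The whole instance.} We have $\Lambda\le n^{4P}\le e^{4n/\ln n}<e^{\eps^2n/2}$ for large $n$. Choose independent uniform integer shifts, and sum \eqref{eq:hoef} over $t\in\{0,\dots,\Lambda-1\}$. With positive probability, the peak is below $(\frac12+\eps)n$.

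\paragraph{Small subsets.} Let $|S|\le n/\ln^5n$. Since $S$ is not bad, one of its items has a prime that the others lack. Put this item last, and order the rest recursively. Each $T_i$ now has a prime factor $p\ge1/\eps$ that divides no earlier interval. In the resulting partition of $S$ into singletons, the gcd attached to item $i$ is at most $T_i/p\le\eps T_i$, so $\loss\le\eps|S|$. A singleton has optimum $1$, and Lemma~\ref{lem:split} gives $\opt(S)\ge(1-\eps)|S|$. \qed

\section{Approximation Scheme for Short Cycles}\label{sec:lambda}

This section presents the algorithm behind all four schemes, and proves Theorem~\ref{thm:lambda}. Since $\eps$ may be decreased by a constant factor, we assume from now on that $q=1/\eps\ge2$ is an integer, and aim for ratio $1+O(\eps)$. By \eqref{eq:avg}, an additive error of $O(\eps)H_\Sigma$ is enough.

\subsection{Discretizing shifts and time}\label{sec:discretize}

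\paragraph{From continuous to discrete.} Multiplying all intervals and shifts by $q$ preserves peaks. After this scaling, rounding the shifts up to integers costs at most $\eps H_\Sigma$, by \eqref{eq:delay}. The scaling preserves $K$ and multiplies $\Lambda$ by $q$, which the $\tilde O$ in Theorem~\ref{thm:lambda} absorbs. It therefore suffices to prove Theorems~\ref{thm:lambda} and~\ref{thm:K} in the discrete setting.

\paragraph{A grid of shifts.} Let $a_i=\lfloor\eps T_i\rfloor$, let $\mathcal D_i$ consist of the multiples of $a_i+1$ in $[0,T_i)$, and let $\mathcal D=\prod_i\mathcal D_i$. Then $|\mathcal D_i|\le q$. Every integer shift reaches $\mathcal D_i$, modulo $T_i$, after a delay of at most $a_i$. By \eqref{eq:delay}, some $\sigma^*\in\mathcal D$ satisfies
\begin{equation}\label{eq:grid}
I_{\max}(\sigma^*)\le\opt^{\disc}+\eps H_\Sigma .
\end{equation}

\paragraph{Test sets.} Call $X\subseteq\{0,\dots,\Lambda-1\}$ a \emph{test set} if for every integer $t$ there is an $s\in X$ such that, for all $i$, the difference $s-t$ is within $\eps T_i$ of a multiple of $T_i$. The whole cycle is a test set. Write $I_X(\sigma)=\max_{s\in X}I_\Sigma(\sigma,s)$. Since inventory jumps at each order, $I_X(\sigma)$ may be far below $I_{\max}(\sigma)$. It does, however, control the peak of a slightly delayed vector.

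\begin{lemma}\label{lem:test}
If $X$ is a test set and $\sigma\in\bbZ^n$, then $I_{\max}(\sigma+a)\le I_X(\sigma)+2\eps H_\Sigma$.
\end{lemma}
\begin{proof}
Let $t$ be an integer peak time of $\sigma+a$, and let $s\in X$ correspond to $t$. Then $s-t\equiv e_i\pmod{T_i}$ for an integer $e_i$ with $|e_i|\le\eps T_i$, and hence $|e_i|\le a_i$. Apply \eqref{eq:delay} with $\tau_i=\sigma_i+a_i$ and $\delta=e_i+a_i\in[0,2\eps T_i]$, and sum over $i$.
\end{proof}

\subsection{The local search algorithm}\label{sec:alg}

The algorithm receives a test set $X$ of size $N$. Rescale the quantities so that $H_\Sigma=1$, and define
\[ \lambda=q\lceil\log_2(2N)\rceil,\qquad \Phi(\sigma)=\sum_{s\in X}e^{\lambda I_\Sigma(\sigma,s)} . \]
Item $i$ is \emph{heavy} if $H_i>\eps/\lambda$, and \emph{light} otherwise.

\paragraph{Step 1: Heavy items.} For each assignment of grid shifts $\sigma_i\in\mathcal D_i$ to the heavy items, perform Step~2.

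\paragraph{Step 2: Light items.} Start with all light shifts equal to $0$. While moving one light item to another grid shift multiplies $\Phi$ by less than $1-1/n$, make such a move.

\paragraph{Step 3: Output.} Among the vectors at which Step~2 stopped, take one that minimizes $I_X$, and add $a$ to it.

\subsection{Analysis}

\begin{lemma}[Local search]\label{lem:local}
If the heavy items receive their shifts from $\sigma^*$, then Step~2 stops at a vector $\sigma$ with $I_X(\sigma)\le I_X(\sigma^*)+3\eps$.
\end{lemma}
\begin{proof}
Write $L(s)=I_\Sigma(\sigma,s)$, and draw $s\in X$ with probability $e^{\lambda L(s)}/\Phi(\sigma)$. Let $\Delta_i=I_i(\sigma_i^*,s)-I_i(\sigma_i,s)$, which vanishes for heavy items. For a light item, $\lambda|\Delta_i|\le\lambda H_i\le\eps$, and moving it to $\sigma^*_i$ multiplies $\Phi$ by exactly $\bbE[e^{\lambda\Delta_i}]$. The stopping rule and the bound $e^x\le1+x+x^2$ for $|x|\le1$ give
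\[ 1-\frac1n\le\bbE[e^{\lambda\Delta_i}]\le1+\lambda\,\bbE[\Delta_i]+\lambda\eps H_i . \]
Thus $-\bbE[\Delta_i]\le\eps H_i+\frac1{\lambda n}$ for every item. Summing over $i$,
\[ \bbE[L]\le\bbE[I_\Sigma(\sigma^*,s)]+\eps+1/\lambda\le I_X(\sigma^*)+2\eps . \]
On the other hand, convexity gives
\[ e^{-\lambda\bbE[L]}\le\bbE[e^{-\lambda L}]=N/\Phi(\sigma)\le Ne^{-\lambda I_X(\sigma)} , \]
so $I_X(\sigma)\le\bbE[L]+(\ln N)/\lambda\le\bbE[L]+\eps$.
\end{proof}

\begin{theorem}\label{thm:master}
Given a test set of size $N$, the algorithm returns $\tau\in\bbZ^n$ with $I_{\max}(\tau)\le\opt^{\disc}+6\eps H_\Sigma$, in time $(2N)^{O(q^2\log q)}\poly$.
\end{theorem}
\begin{proof}
The error bound is the sum of those in \eqref{eq:grid}, Lemma~\ref{lem:local} and Lemma~\ref{lem:test}, since $I_X(\sigma^*)\le I_{\max}(\sigma^*)$. There are fewer than $\lambda q$ heavy items, so Step~1 tries at most $q^{\lambda q}=(2N)^{O(q^2\log q)}$ assignments. As $N\le\Phi\le Ne^\lambda$, each run of Step~2 makes $O(\lambda n)$ moves, each chosen from at most $nq$ candidates.

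Exact exponentials are not needed. Compute each ratio of potentials to within $\frac1{4n}$, and move when the computed value is below $1-\frac3{4n}$. Every move then multiplies $\Phi$ by less than $1-\frac1{2n}$, and at termination all true ratios are at least $1-\frac1n$, as the analysis requires.
\end{proof}

Taking $X=\{0,\dots,\Lambda-1\}$ proves Theorem~\ref{thm:lambda}.

\section{Approximation Scheme for Few Distinct Time Intervals}

To prove Theorem~\ref{thm:K}, it remains only to construct a small test set.

\subsection{The net lemma}

For $x\in\bbR^K$, let $\|x\|$ be the $\ell_\infty$-distance from $x$ to $\bbZ^K$. We want a net for the multiples of a vector $\alpha$ modulo $1$. The idea is that some multiple of $\alpha$ is very short, so its own multiples move slowly along a line. Sampling that line whenever its fastest coordinate is an integer gives the same problem with one coordinate fewer.

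\begin{lemma}[Net]\label{lem:net}
Let $\alpha\in\bbQ^K\cap[-1,1]^K$ have common denominator $Q$ and at most $k$ non-integer coordinates, and let $R\ge2$ be an integer. In time $R^{O(K)}(\log 2Q)^{O(1)}$, one can compute a set $X\subseteq\{0,\dots,Q-1\}$ of size at most $R^K$ such that every integer $t$ has an $s\in X$ with $\|(t-s)\alpha\|\le3k/R$.
\end{lemma}
\begin{proof}
We use induction on $k$. Divide $[0,1)^K$ into $R^K$ half-open boxes of side $1/R$. Modulo $1$, two of the points $0,\alpha,\dots,R^K\alpha$ share a box. Subtracting them gives an integer $1\le d\le R^K$ and a vector $w\equiv d\alpha\pmod{\bbZ^K}$ with $\omega:=\max_j|w_j|<1/R$. Note that $w_j=0$ whenever $\alpha_j$ is an integer. If $w=0$, which includes the case $k=0$, take $X=\{0,\dots,d-1\}$.

Otherwise, $\beta=w/\omega\in[-1,1]^K$ has a coordinate equal to $\pm1$, so it has at most $k-1$ non-integer coordinates. Let $X'$ be the set obtained recursively for $\beta$. Form the candidates
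\[ s=r+dv,\qquad v=\left\lfloor\frac{s'+j/R}{\omega}\right\rfloor,\qquad\text{for } s'\in X' \text{ and integers } 0\le r<d,\ \ 0\le j<R. \]
Given $t$, write $t=r+du$ with $u\in\bbZ$ and $0\le r<d$, and write $u\omega=m+\theta$ with $m\in\bbZ$ and $\theta\in[0,1)$. Take $j=\lfloor R\theta\rfloor$, and take $s'\in X'$ with $\|(m-s')\beta\|\le3(k-1)/R$. For the resulting candidate, modulo $\bbZ^K$,
\[ (t-s)\alpha\equiv(u-v)\omega\beta=(m-s')\beta+\Big(\theta-\frac jR\Big)\beta+\Big(s'+\frac jR-v\omega\Big)\beta . \]
The last two coefficients lie in $[0,1/R)$, so $\|(t-s)\alpha\|\le(3k-1)/R$. To obtain $X$, keep one candidate $s$ for each box that the points $s\alpha$ occupy modulo $1$. This adds less than $1/R$ to the error.

In both cases, reduce the elements of $X$ modulo $Q$. The recursion has depth at most $K$, with at most $R^{2K+1}$ candidates per level. Denominators do not grow, because $Qw$ is an integer vector, so that $\beta$ has common denominator $Q\omega<Q$. This gives the running time.
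\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}}

Apply Lemma~\ref{lem:net} with $\alpha=(1/T_{(1)},\dots,1/T_{(K)})$, $Q=\Lambda$, $k=K$ and $R=3Kq$. The result is a test set of size $N\le(3Kq)^K$. Theorem~\ref{thm:master} then takes time $2^{O(K\log(Kq)\cdot q^2\log q)}\poly=2^{\tilde O(K/\eps^2)}\poly$, which also covers the construction of the test set. \qed

\section{Approximation Schemes for Nested and Pairwise Coprime Instances}

Both remaining schemes cut the instance into parts that can be solved separately.

\subsection{Good partitions}

Call an ordered partition $(S_1,\dots,S_M)$ of all items \emph{good} if each part has at most $q$ distinct intervals and $\loss\le\eps H_\Sigma$. Given a good partition, apply Theorem~\ref{thm:K} to each part, in total time $2^{\tilde O(1/\eps^3)}\poly$, and combine the shifts into a vector $\tau$. The peak of a sum is at most the sum of the peaks. By Lemma~\ref{lem:split} and \eqref{eq:avg},
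\[ I_{\max}(\tau)\le(1+\eps)\sum_m\opt(S_m)\le(1+\eps)(\opt+\eps H_\Sigma)\le(1+\eps)(1+2\eps)\,\opt . \]
In either setting, it is therefore enough to find a good partition.

\subsection{Nested instances: Proof of Theorem~\ref{thm:nested}}

For each $\xi\in[q]$, cut the list $T_{(1)},\dots,T_{(K)}$ after every position congruent to $\xi$ modulo $q$, and partition the items accordingly, in increasing order. Each part has at most $q$ distinct intervals. By nestedness, the part that follows a cut at position $c$ has $g_m=T_{(c)}$.

Consider an item with $T_i=T_{(k)}$. If it is in the first part, it contributes nothing to the loss. Otherwise, it lies $j$ positions after the preceding cut, where $j\in[q]$ and $j\equiv k-\xi\pmod q$. The intervals at least double at each position, so it contributes $H_iT_{(k-j)}/T_{(k)}\le2^{-j}H_i$. Different values of $\xi$ give different values of $j$. Hence the $q$ losses sum to at most $H_\Sigma$, and the partition with the smallest loss is good. \qed

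\subsection{Pairwise coprime instances: Proof of Theorem~\ref{thm:coprime}}

Let the first part consist of all items with $T_i\le q$, if there are any. For each interval larger than $q$, let the items with that interval form a part of their own. Each part has at most $q$ distinct intervals. By coprimality every $g_m$ equals $1$, so $\loss\le\sum_{i:T_i>q}H_i/T_i\le\eps H_\Sigma$, and the partition is good. \qed

\section{Concluding Remarks}

\paragraph{Peak evaluation and general instances?} Our algorithms never need the true peak of a shift vector, because Lemma~\ref{lem:test} certifies a delayed copy of it. We therefore neither use nor reprove the exact peak oracle that \citet[Thm.~4.1]{AS25} developed as a tool. Their questions on faster peak evaluation, and on a ratio below $2$ for arbitrary instances, are not resolved here.

\paragraph{Groups of linear size?} We did not optimize the power of the logarithm in Theorem~\ref{thm:group}. It would be interesting to know whether the theorem holds for all sets of at most $c(\eps)\,n$ items, for some $c(\eps)>0$.

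\end{document}
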